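\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{lm}[df]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\ovl}{\overline}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\im}{\mathbf{i}}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\bk}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{A short proof of the compression theorem\\ for intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Suppose that $V$ and $V^c$ are mutual commutants in a vertex operator algebra $U$, and that all three are CFT-type, self-dual, and regular. Gui proved that every intertwining operator of $V$ is a sum of compressions of intertwining operators of $U$. We give a short proof which uses no bases of intertwining operators and no fusion matrices.
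\end{abstract}

\section{Introduction}

Let $V\subset U$ be vertex operator algebras (VOAs) with $V^{cc}=V$, and suppose that $U$, $V$, and the commutant $V^c$ are CFT-type, self-dual, and regular. By a theorem of Krauel-Miyamoto \cite{KM15}, the $U$-modules contain all irreducible $V$-modules. Gui \cite{Gui20} proved the analogous statement for intertwining operators: those of $V$ are spanned by \textbf{compressions} of those of $U$, that is, by their restrictions to irreducible $V$-submodules, corrected by a power of $z$. His motivation was that energy bounds pass to compressions, and hence from level one affine VOAs of type $ADE$ to higher levels and to discrete series $W$-algebras.

In this paper we give a shorter proof of Gui's theorem (theorem \ref{main}), including its refined form in which the charge space and the source space for $U$ are prescribed (theorem \ref{relative}). Take $V\otimes V^c$-submodules $W_i\otimes W_{i'}$ and $W_j\otimes W_{j'}$ of two $U$-modules $W_I$ and $W_J$. There is a canonical homomorphism
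\begin{align*}
\mu:(W_i\boxtimes W_j)\otimes(W_{i'}\boxtimes W_{j'})\rightarrow W_I\boxtimes_U W_J.
\end{align*}
Contracting $\mu$ with $V^c$-vectors produces compressions. By linear algebra, it is therefore enough to show that $\mu$ kills no submodule $W_k\otimes(W_{i'}\boxtimes W_{j'})$ with $0\neq W_k\subset W_i\boxtimes W_j$. We prove this by composing one associativity identity with one morphism (proposition \ref{key}). That morphism creates the pair $W_{\ovl{i'}},W_{i'}$ out of the vacuum of $V^c$, and the condition $V^{cc}=V$ then removes from the identity all of $U$ except $V\otimes V^c$.

The idea of applying associativity to the annihilation operator and the vertex operator of $U$ is Gui's, as is the use of rigidity. He expands the resulting iterate in bases of intertwining operators in two ways and compares coefficients. This requires a density statement, a method of isolating a single intertwining operator of $V^c$, a decomposition of $U$-intertwining operators into compressions, and a fusion relation in dual bases (\cite{Gui20} proposition 1.1, corollary 1.2, proposition 3.5, and section 2). We need neither these results nor the two expansions. Our inputs are the general ones on which \cite{Gui20} also relies: Huang's tensor category theorem, and the description of intertwining operators of a tensor product VOA. Duality arguments for the injectivity of maps like $\mu$ were used by McRae for orbifolds (\cite{McR20} theorem 4.7) and for mirror equivalences \cite{McR21}, and proposition \ref{key} is in the same spirit.

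As in \cite{Gui20}, the last step uses the theorem of Krauel-Miyamoto. It could simply be quoted, but we include a brief version of their $S$-matrix argument, so that no result about cosets is assumed.

\section{Intertwining operators and tensor categories}

In this section $V$ is any CFT-type, self-dual, regular VOA. Modules are ordinary unless called weak. They are finite direct sums of irreducible ones, and their weights are rational \cite{DLM97,DLM00}. We fix a set $\mc E$ indexing the irreducible modules, with $W_0=V$. The vertex operator of $W_i$ is $Y_i$, and the contragredient of $W_i$ is $W_{\ovl i}$. Intertwining operators are expanded as $\mc Y(w,z)=\sum_n\mc Y(w)_nz^{-n-1}$.

The category $\Rep(V)$ of $V$-modules is a rigid tensor category \cite{Hua95,Hua05,Hua08b}; see \cite{CKM24} section 3.3 for an exposition of the tensor structure. We write $\boxtimes$ for the fusion product of objects and of morphisms, and we suppress associators and unitors. The following four standard facts will be used.

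\medskip\noindent\textbf{(T1) Universal property.} There is an intertwining operator $\mc L_{i,j}$ of type $\binom{W_i\boxtimes W_j}{W_i\ W_j}$ such that $\alpha\mapsto\mc Y_\alpha:=\alpha\mc L_{i,j}$ is a functorial isomorphism from $\Hom_V(W_i\boxtimes W_j,W_k)$ onto the space of type $\binom{W_k}{W_i\ W_j}$ intertwining operators. We say that $\alpha$ \textbf{represents} $\mc Y_\alpha$. The left unitor of $W_j$ represents $Y_j$. Note that the vectors $\mc L_{i,j}(x)_ny$ span $W_i\boxtimes W_j$: they span a submodule, and the quotient map represents $0$.

\medskip\noindent\textbf{(T2) Associativity.} Fix real numbers with $0<z-\zeta<\zeta<z$, and use real logarithms. Products and iterates of intertwining operators converge at these points. By the definition of the associator, two morphisms $\gamma(\delta\boxtimes 1)$ and $\alpha(1\boxtimes\beta)$ from $W_1\boxtimes W_2\boxtimes W_3$ to $W_4$ are equal if and only if
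\begin{align*}
\mc Y_\gamma\big(\mc Y_\delta(w_1,z-\zeta)w_2,\zeta\big)w_3=\mc Y_\alpha(w_1,z)\mc Y_\beta(w_2,\zeta)w_3\qquad\text{for all }w_r\in W_r.
\end{align*}

\noindent\textbf{(T3) Rigidity.} If $W_i$ is irreducible, then $\Hom_V(W_{\ovl i}\boxtimes W_i,V)$ has dimension one. For each non-zero $e$ in this space there is $d:V\rightarrow W_i\boxtimes W_{\ovl i}$ with $(1_i\boxtimes e)(d\boxtimes 1_i)=1_i$.

\medskip\noindent\textbf{(T4) Tensor products.} Let $V'$ be another such VOA, whose data we mark with primes. Then $V\otimes V'$ is also such a VOA. Its irreducible modules are the $W_s\otimes W_{s'}$ with $s\in\mc E$ and $s'\in\mc E'$, and Hom spaces between tensor product modules are the tensor products of the Hom spaces. Moreover,
\begin{align*}
(W_i\otimes W_{i'})\boxtimes(W_j\otimes W_{j'})=(W_i\boxtimes W_j)\otimes(W_{i'}\boxtimes W_{j'}),
\end{align*}
with universal intertwining operator $\mc L_{i,j}\otimes\mc L'_{i',j'}$. Under this identification, fusion products of morphisms, unitors, and associators are computed in each factor separately. (The identification is \cite{ADL05} theorem 2.10, and the associators agree because products and iterates of tensor product operators factorize. See \cite{CKM22} section 5 or \cite{McR23} corollary 1.3.)

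\medskip
Let $(\cdot,\cdot)$ be a non-degenerate invariant bilinear form on $V$. The \textbf{annihilation operator} of a module $W_i$ is the type $\binom{V}{W_{\ovl i}\ W_i}$ intertwining operator $\mc Y_\ev$ obtained from $Y_{\ovl i}$ by skew-symmetry and adjunction \cite{FHL93}:
\begin{align*}
\big(v,\mc Y_\ev(\ovl w,z)w\big)=\big\langle e^{z^{-1}L_{-1}}Y_{\ovl i}(v,-z^{-1})e^{zL_1}(e^{\im\pi}z^{-2})^{L_0}\ovl w,\,w\big\rangle.
\end{align*}
In particular, if $\ovl w$ and $w$ both have weight $h$ and $L_1\ovl w=0$, then
\begin{align}
\big(\vac,\mc Y_\ev(\ovl w,z)w\big)=e^{\im\pi h}z^{-2h}\bk{\ovl w,w}.\label{twopoint}
\end{align}

\section{Compressions of intertwining operators}\label{setting}

For the rest of the paper, $V$ is a vertex operator subalgebra of $U$ whose conformal vector $\nu$ satisfies $L^U_0\nu=2\nu$ and $L^U_1\nu=0$. Its commutant
\begin{align*}
V^c=\{u\in U:Y^U(v)_nu=0\text{ for all }v\in V,\ n\geq0\}
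\end{align*}
is then a VOA with Virasoro operators $L_n'=L^U_n-L_n$ \cite{FZ92}. \emph{We assume that $U$, $V$, and $V^c$ are CFT-type, self-dual, and regular, and that $V^{cc}=V$.}

The simple VOA $A=V\otimes V^c$ embeds in $U$ with the same conformal vector (\cite{LL04} section 3.12). So modules and intertwining operators of $U$ are also modules and intertwining operators of $A$. Capital indices refer to $U$ and primed indices to $V^c$. The fusion product of $U$ is written $\boxtimes_U$; a plain $\boxtimes$ refers to $V$, $V^c$, or $A$.

By (T4), each $U$-module decomposes as
\begin{align}
W_K=\bigoplus_{s\in\mc E}W_s\otimes M_s,\label{isotypic}
\end{align}
where the $M_s$ are $V^c$-modules. We call $W_s$ a \textbf{compression} of $W_K$ if $M_s\neq0$. The \textbf{grading-preserving} homomorphisms $W_s\rightarrow W_K$ are the maps $w\mapsto w\otimes x$ with $x\in M_s$ homogeneous. The grading-preserving homomorphisms $W_K\rightarrow W_s$ are the maps $1_s\otimes\varpi$, extended by zero on the other summands, with $\varpi$ a homogeneous vector of the contragredient of $M_s$. (This is the description in \cite{Gui20} remark 3.2.)

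\begin{df}[\cite{Gui20} definition 3.4]
Let $i,j,k\in\mc E$. A type $\binom{W_k}{W_i\ W_j}$ intertwining operator $\mc Y$ of $V$ is a \textbf{compression} of a type $\binom{W_K}{W_I\ W_J}$ intertwining operator $\mc Y^U$ of $U$ if
\begin{align*}
\mc Y(w,z)=z^\lambda\,\psi\,\mc Y^U(\varphi w,z)\,\phi\qquad(w\in W_i)
\end{align*}
for some $\lambda\in\mathbb Q$ and some grading-preserving $\varphi:W_i\rightarrow W_I$, $\phi:W_j\rightarrow W_J$, $\psi:W_K\rightarrow W_k$.
\end{df}

Scalar multiples of compressions are compressions, so their finite sums form a vector space.

Fix $U$-modules $W_I,W_J$ and irreducible $A$-submodules
\begin{align*}
P=W_i\otimes W_{i'}\subset W_I,\qquad Q=W_j\otimes W_{j'}\subset W_J.
\end{align*}
Put $W_K=W_I\boxtimes_UW_J$, and let $\mc L^U$ be its universal intertwining operator. Let
\begin{align*}
\mu:P\boxtimes Q=(W_i\boxtimes W_j)\otimes(W_{i'}\boxtimes W_{j'})\rightarrow W_K
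\end{align*}
be the $A$-homomorphism representing the restriction of $\mc L^U$ to $P$ and $Q$.

\begin{lm}\label{slice}
Let $k\in\mc E$, let $\psi:W_K\rightarrow W_k$ be grading-preserving, and let $\xi\in W_{i'}\boxtimes W_{j'}$. Then the $V$-homomorphism
\begin{align*}
\alpha_{\psi,\xi}:W_i\boxtimes W_j\rightarrow W_k,\qquad w\mapsto\psi\mu(w\otimes\xi)
\end{align*}
represents a finite sum of compressions of $\mc L^U$.
\end{lm}

\begin{proof}
By (T1), it is enough to treat the vectors $\xi_n=\mc L'_{i',j'}(x)_ny$ with $x,y$ homogeneous. Put $\alpha_n=\alpha_{\psi,\xi_n}$. The definition of $\mu$ gives
\begin{align*}
\psi\mc L^U(w_1\otimes x,z)(w_2\otimes y)=\sum_nz^{-n-1}\mc Y_{\alpha_n}(w_1,z)w_2.
\end{align*}
Write $\psi=1_k\otimes\varpi$. Since $\mu$ commutes with $L_0'$ and $\xi_n$ has weight $\wt\,x+\wt\,y-n-1$, we have $\alpha_n=0$ unless $n+1$ equals the rational number $\lambda=\wt\,x+\wt\,y-\wt\,\varpi$. So the sum has a single term, and multiplying by $z^\lambda$ exhibits $\mc Y_{\alpha_{\lambda-1}}$ as a compression.
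\end{proof}

\section{Proof of the main result}

The hypothesis $V^{cc}=V$ enters only through the following observation.

\begin{lm}\label{vacuum}
For any $V$-module $W$, every $A$-homomorphism $f:W\otimes V^c\rightarrow U$ has its image in $A$.
\end{lm}

\begin{proof}
The vectors $w\otimes\vac$ generate $W\otimes V^c$, and they are killed by $Y'(v')_n$ for all $v'\in V^c$ and $n\geq0$. Hence $f(w\otimes\vac)\in V^{cc}=V\subset A$.
\end{proof}

\begin{pp}\label{key}
If a $V$-homomorphism $\iota:W_k\rightarrow W_i\boxtimes W_j$ satisfies $\mu(\iota\otimes1)=0$, then $\iota=0$.
\end{pp}

\begin{proof}
Choose an $A$-module complement of $P$ in $W_I$. This identifies $\ovl P=W_{\ovl i}\otimes W_{\ovl{i'}}$ with an $A$-submodule of $W_{\ovl I}$. Let $\mc Y^U_\ev$ be the annihilation operator of the $U$-module $W_I$.

\emph{Step 1: the identity.} Apply (T2) for $U$, taking $\gamma$ to be the unitor, $\delta=\ev$, $\beta=1_K$, and $\alpha=\ev\boxtimes_U1_J$. We obtain a type $\binom{W_J}{W_{\ovl I}\ W_K}$ intertwining operator $\mc Z$ of $U$ with
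\begin{align*}
Y_J\big(\mc Y^U_\ev(w_1,z-\zeta)w_2,\zeta\big)w_3=\mc Z(w_1,z)\mc L^U(w_2,\zeta)w_3.
\end{align*}
Restrict to $w_1\in\ovl P$, $w_2\in P$, $w_3\in Q$. By (T2) for $A$, this says
\begin{align}
m(\varepsilon\boxtimes1_Q)=\eta(1_{\ovl P}\boxtimes\mu):\ \ovl P\boxtimes P\boxtimes Q\rightarrow W_J,\label{assoc}
\end{align}
where the $A$-homomorphisms $m:U\boxtimes Q\rightarrow W_J$, $\varepsilon:\ovl P\boxtimes P\rightarrow U$, and $\eta:\ovl P\boxtimes W_K\rightarrow W_J$ represent the restrictions of $Y_J$, $\mc Y^U_\ev$, and $\mc Z$. On $A\boxtimes Q$, the map $m$ is the unitor of $Q$.

\emph{Step 2: the vacuum of $V^c$.} Let $p:U\rightarrow A$ be an $A$-module projection. As $U$ is CFT-type, $\ker p$ has only positive weights and is orthogonal to $\vac$. So \eqref{twopoint}, applied to lowest weight vectors of $\ovl P$ and $P$, shows that $p\varepsilon\neq0$. By (T3) and (T4), $p\varepsilon=e\otimes e'$ for some non-zero
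\begin{align*}
e:W_{\ovl i}\boxtimes W_i\rightarrow V,\qquad e':W_{\ovl{i'}}\boxtimes W_{i'}\rightarrow V^c.
\end{align*}
By semisimplicity, $e'$ has a right inverse $\sigma:V^c\rightarrow W_{\ovl{i'}}\boxtimes W_{i'}$. Lemma \ref{vacuum} applies to $\varepsilon(1\otimes\sigma)$ and gives
\begin{align}
\varepsilon(1\otimes\sigma)=p\varepsilon(1\otimes\sigma)=e\otimes1_{V^c}.\label{cup}
\end{align}

\emph{Step 3: composing.} Precompose \eqref{assoc} with
\begin{align*}
\theta=(1_{\ovl i}\boxtimes\iota)\otimes(\sigma\boxtimes1_{j'}):\ (W_{\ovl i}\boxtimes W_k)\otimes W_{j'}\rightarrow\ovl P\boxtimes P\boxtimes Q.
\end{align*}
By (T4), $\theta$ factors in two ways:
\begin{align*}
\theta=\big(1_{\ovl P}\boxtimes(\iota\otimes1)\big)\big(1\otimes(\sigma\boxtimes1_{j'})\big)=\big((1\otimes\sigma)\boxtimes1_Q\big)\big((1_{\ovl i}\boxtimes\iota)\otimes1_{j'}\big).
\end{align*}
By the first factorization and the hypothesis, the right side of \eqref{assoc} becomes zero. By the second factorization and \eqref{cup}, the left side becomes $g\otimes1_{j'}$, where
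\begin{align*}
g=(e\boxtimes1_j)(1_{\ovl i}\boxtimes\iota):W_{\ovl i}\boxtimes W_k\rightarrow W_j.
\end{align*}
Hence $g=0$. Choosing $d$ as in (T3), we conclude that
\begin{equation*}
\iota=(1_i\boxtimes e\boxtimes1_j)(d\boxtimes1_i\boxtimes1_j)\iota=(1_i\boxtimes g)(d\boxtimes1_k)=0.\qedhere
\end{equation*}
\end{proof}

\begin{thm}[\cite{Gui20} theorem 4.2]\label{relative}
Let $V\subset U$ be as in section \ref{setting}. Let $W_i,W_j,W_k$ be irreducible $V$-modules, where $W_i$ and $W_j$ are compressions of $U$-modules $W_I$ and $W_J$. Then every type $\binom{W_k}{W_i\ W_j}$ intertwining operator of $V$ is a finite sum of compressions of the type $\binom{W_I\boxtimes_UW_J}{W_I\ W_J}$ intertwining operator $\mc L^U$ of $U$.
\end{thm}

\begin{proof}
Choose $P$ and $Q$ as in section \ref{setting}. By lemma \ref{slice}, it suffices to show that the $\alpha_{\psi,\xi}$ span $\Hom_V(W_i\boxtimes W_j,W_k)$. By semisimplicity, composition is a perfect pairing between this finite dimensional space and $\Hom_V(W_k,W_i\boxtimes W_j)$. So let $\iota$ be an element of the latter with $\alpha_{\psi,\xi}\,\iota=0$ for all $\psi,\xi$; we must show that $\iota=0$.

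For fixed $\xi$, the map $w\mapsto\mu(\iota w\otimes\xi)$ from $W_k$ to $W_K$ commutes with $V$, so it takes values in the summand $W_k\otimes M_k$ of \eqref{isotypic}. The maps $\psi=1_k\otimes\varpi$ separate the points of this summand. Thus $\mu(\iota\otimes1)=0$, and proposition \ref{key} gives $\iota=0$.
\end{proof}

It remains to know that $W_I$ and $W_J$ exist. This is the next theorem. Its proof below follows \cite{KM15} in comparing branching matrices under $\tau\mapsto-1/\tau$, but it needs only the one-variable trace functions
\begin{align*}
Z_s(v,\tau)=\mathrm{Tr}_{W_s}\,Y_s(v)_{\wt\,v-1}\,e^{2\pi\im\tau(L_0-c/24)}\qquad(\mathrm{Im}\,\tau>0),
\end{align*}
extended linearly in $v$. For any CFT-type, self-dual, regular VOA, the $Z_s$ ($s\in\mc E$) are linearly independent as functions of $(v,\tau)$. There is an invertible matrix $S$ with
\begin{align*}
Z_s(v,-1/\tau)=\tau^n\sum_{t\in\mc E}S_{s,t}Z_t(v,\tau)
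\end{align*}
whenever $v$ has weight $n$ for Zhu's grading operator $L[0]$ \cite{Zhu96,DLM00}. Moreover, $S_{0,t}\neq0$ for all $t$ \cite{Hua08a}.

\begin{thm}[\cite{KM15} theorem 2]\label{KM}
Let $V\subset U$ be as in section \ref{setting}. Then each irreducible $V$-module $W_i$ is a compression of some $U$-module.
\end{thm}

\begin{proof}
For each irreducible $U$-module $W_I$, let $B^I_{s,s'}$ be the multiplicity of $W_s\otimes W_{s'}$ in $W_I$, and let $B$ be this matrix for $U$ itself. Then
\begin{align*}
Z_I(v\otimes v',\tau)=\sum_{s,s'}B^I_{s,s'}Z_s(v,\tau)Z'_{s'}(v',\tau).
\end{align*}
The products $Z_sZ'_{s'}$ are the trace functions of $A$, so they are linearly independent. Take $W_I=U$ and replace $\tau$ by $-1/\tau$. Since $L[0]$-weights add on $v\otimes v'$, we get
\begin{align*}
\sum_IS^U_{0,I}B^I=S^{\mathrm t}BS'.
\end{align*}
If $W_i$ occurred in no $W_I$, row $i$ of the left side would vanish. As $S'$ is invertible, so would row $i$ of $S^{\mathrm t}B$. But $B_{s,0}=\delta_{s,0}$ by lemma \ref{vacuum}, so $(S^{\mathrm t}B)_{i,0}=S_{0,i}\neq0$.
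\end{proof}

Combining theorems \ref{relative} and \ref{KM}, we obtain the compression theorem.

\begin{thm}[\cite{Gui20} theorem 4.4]\label{main}
Let $V$ be a vertex operator subalgebra of $U$ with $L_0^U\nu=2\nu$ and $L_1^U\nu=0$. Suppose that $U$, $V$, and $V^c$ are CFT-type, self-dual, and regular, and that $V^{cc}=V$. Then every intertwining operator among irreducible $V$-modules is a finite sum of compressions of intertwining operators of $U$.
\end{thm}

\end{document}
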